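# The ball minimizes the concentration-breaking threshold in optimal insulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mass $m$ of insulator is spread on the boundary of a body so as to minimize the rate of temperature decay. For a ball, the optimal insulator covers the whole boundary only if $m$ is at least an explicit critical mass. We prove that, below this mass, part of the boundary is left uncovered for every Lipschitz domain of the same volume, in every dimension. At the critical mass only the ball can be covered. This answers a question of Huang, Li and Li.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Write $\ell(\varphi)=\int_{\partial\Omega}\varphi\,d\mathcal H^{n-1}$, and for $m>0$ consider

$$\lambda_m=\min_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2+\frac1m\,\ell(|u|)^2}{\int_\Omega u^2}.\tag{1.1}$$

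If $u$ is a minimizer, the optimal thickness of the insulator is $m|u|/\ell(|u|)$. The uncovered part of the boundary is therefore
$$\mathcal Z(u)=\{x\in\partial\Omega:u(x)=0\}.$$
We use the quasi-continuous representative of $u$, and "capacity" means $H^1(\mathbb R^n)$-capacity.

Let $\mu_2$ be the first nonzero Neumann eigenvalue, $P$ the perimeter, $\Omega^*$ a ball with $|\Omega^*|=|\Omega|$, and $p=\sqrt{\mu_2(B_1)}$. Put

$$m_*=\frac{n-1}{n}\,\frac{P(\Omega^*)^2}{\mu_2(\Omega^*)\,|\Omega^*|}=\frac{n(n-1)}{p^2}\,|\Omega|.$$

Thus $m_*\approx0.590|\Omega|$ for $n=2$, and $m_*\approx1.385|\Omega|$ for $n=3$.

### Previous results

Bucur, Buttazzo and Nitsch [BBN] discovered that, on a ball, minimizers are radial above a critical mass and vanish on part of the boundary below it. Huang, Li and Li identified this mass as $m_*$ [HLL, Theorem 1.6].

For $C^1$ or convex domains, [HLL, Theorem 1.7] states that $\mathcal H^{n-1}(\mathcal Z(u))>0$ when $m$ is below some threshold depending on $\Omega$. Huang, Li, Li and Yao [HLLY] extended this statement to Lipschitz domains, and estimated the threshold for balls and rectangular boxes. Neither paper bounds the threshold of a general domain in terms of its volume.

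In [HLL], $m_0(\Omega)$ denotes the largest number such that, for $m<m_0(\Omega)$, minimizers must vanish on some portion of $\partial\Omega$. The introduction of that paper leaves open whether $m_0(\Omega)\ge m_0(\Omega^*)$. (The question is written there with the planar factor $\frac12$ in place of $\frac{n-1}n$.) The 2026 survey [CNT] lists the problem as open.

### New results

**Theorem 1.** *Let $u$ be any minimizer of (1.1). If $m<m_*$, or if $m=m_*$ and $\Omega$ is not a ball, then $\mathcal Z(u)$ has positive capacity. On a ball, for every $m\ge m_*$ there is a minimizer that is positive on the whole boundary. In particular,*
$$m_0(\Omega)\ge m_0(\Omega^*)=m_*.$$

**Theorem 2.** *Let $\mathcal E$ be the set of $m\in(0,m_*)$ for which some minimizer has $\mathcal H^{n-1}(\mathcal Z(u))=0$.*

1. *If $\partial\Omega$ is real-analytic outside a closed set of finite $\mathcal H^{n-2}$ measure, for example if $\Omega$ is a polytope, then $\mathcal E$ is empty.*
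2. *For every Lipschitz domain, $\mathcal E$ has Lebesgue measure zero.*
3. *For every Lipschitz domain, $\mathcal E$ is bounded away from $0$.*

The proof in [HLL] derives a contradiction from positivity everywhere on $\partial\Omega$. Part 3 gives an independent proof of the positive-measure statement made there. We do not claim that $\mathcal E$ is empty for every Lipschitz domain.

Both theorems rest on the following isoperimetric inequality.

**Theorem 3.** *Let $0<\lambda\le\mu_2(\Omega)$, and let $u\in H^1(\Omega)$ be a weak solution of*
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u=-1\ \text{ on }\partial\Omega.\tag{1.2}$$
*If $u\ge0$ on $\partial\Omega$, then $\ell(u)\ge m_*$. Equality is possible only if $\Omega$ is a ball.*

We test (1.2) with a radial Helmholtz solution whose gradient has length at most one. This function changes sign. Its outer part is controlled by the fact that the Helmholtz form has only one positive direction. For $n\ge3$ we finish with the isoperimetric inequality and a variant of Weinberger's test functions [W]. For $n=2$ these test functions need an angular correction.

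## 2. Reduction of Theorem 1 to Theorem 3

We refine the perturbation argument of [BBN, HLL]. Let $u$ be a minimizer such that $\mathcal Z(u)$ has capacity zero. We may assume $u\ge0$ and $\ell(u)=m$. The quadratic form
$$Q(\varphi)=\int_\Omega(|\nabla\varphi|^2-\lambda_m\varphi^2)+\ell(\varphi)^2/m$$
vanishes at $u$, and is nonnegative on functions with nonnegative trace.

By quasi-continuity there are open sets $O_i\supset\mathcal Z(u)$, with capacities tending to zero, such that $u$ is continuous on the compact set $\partial\Omega\setminus O_i$. Hence $u$ has a positive lower bound there. Choose $0\le\zeta_i\le1$ with $\zeta_i=1$ on $O_i$ and $\zeta_i\to0$ in $H^1(\mathbb R^n)$.

For $\varphi\in C^1(\overline\Omega)$ put $\varphi_i=(1-\zeta_i)\varphi$. Then $u+s\varphi_i\ge0$ on $\partial\Omega$ for small $|s|$, so $Q(u,\varphi_i)=0$ and $Q(\varphi_i)\ge0$. Passing to the limit and using density, we get $Q(u,\cdot)=0$ and $Q\ge0$ on $H^1(\Omega)$.

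The first fact is (1.2) with $\lambda=\lambda_m$. The second, restricted to $\ker\ell$, gives $\lambda_m\le\mu_2$ by the max–min principle. Theorem 3 now yields $m\ge m_*$, with equality only for a ball. The assertion about positive minimizers on balls is checked in Section 4.

## 3. Bessel functions

Set
$$d=n-1,\qquad k=p^2-d,\qquad \varepsilon=k-2,\qquad a=d/p^2,$$
so that $m_*=na|\Omega|$. Let
$$g=c\,r^{1-n/2}J_{n/2}(r),\qquad z=c\,r^{1-n/2}J_{n/2-1}(r),\qquad f=z^2-g^2.$$
The first positive zero of $g'$ is $p$, and we choose $c$ so that $g(p)=1$. Then
$$z'=-g,\qquad g'+dg/r=z,\qquad z(p)=ap.$$
Let $j$ be the first positive zero of $z$. It lies between $p$ and the first positive zero of $g$. We use the variables
$$y=r/p,\qquad w=1-y^2,\qquad t=y-1,\qquad\theta=1-y^{-2},$$
and write
$$T=j/p-1,\qquad U=rg'/g,\qquad G=g/y,\qquad L=w-\varepsilon w^2/4.$$

The only tabulated Bessel values we need are these:

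- For $n=2$: $p\approx1.841184$, $j\approx2.404826$ and $g(j)\approx0.892213$. Hence $k\approx2.38996$, $a\approx0.29499$ and $T\approx0.30613$.
- For $n=3$: $p\approx2.081576$, $j=\pi$ and $g(j)=2/(\pi\sin p)$. Hence $k\approx2.33296$ and $a\approx0.46158$.

**Lemma 4.**

(a) *We have $\frac2{n+4}\le\varepsilon<0.4$. For $n\ge3$, also $\varepsilon\le\frac5{2n+9}\le\frac13$.*

(b) *On $(0,p]$,*
$$w\le U\le\tfrac12(kw-\varepsilon w^2)\le1,\qquad L\le\log G^2\le w.$$

(c) *On $[p,j]$ we have $g\le(ye^{(1-y^2)/2})^{k/2}$ and $z\ge p(a-t)_+$. In particular $T\ge a$. If also $t\le1$, then for $i=1,2$,*
$$1-g^i\ge\frac{ik}2\,\frac{t^2}{1+t/2+kt^2}\ge\frac{ik}2\,\frac{t^2}{(1+t)^2}.$$

(d) *$|g|\le1$ everywhere, and $g^2\le g(j)^2$ on $[j,\infty)$.*

*Proof.* Let $j_1<j_2<\cdots$ be the positive zeros of $g$. The product formula for $J_{n/2}$ gives
$$1-U=\sum_i\frac{2r^2}{j_i^2-r^2}=y^2M(y^2).$$
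Here $M$ is increasing and convex for $r<j_1$, with $M(0)=p^2/(n+2)$ and $M(1)=1$. The Riccati equation $rU'=(1-U)(d+U)-r^2$ gives $M'(1)=\varepsilon/2$. Thus
$$1-\varepsilon w/2\le M(y^2)\le1\qquad(y\le1).$$
At $y=0$ this is the lower bound in (a). Since $\log G^2=\int_{y^2}^1M$, it also gives (b).

The numbers $R_i=pJ_{n/2+i+1}(p)/J_{n/2+i}(p)$ are positive. They satisfy $R_0=1$ and $p^2/R_i+R_{i+1}=n+2i+2$. So $R_1=1-\varepsilon$, and for $n\ge4$,
$$n+4-\frac{p^2}{1-\varepsilon}=R_2>\frac{p^2}{n+6}\ge\frac12.$$
This gives $\varepsilon\le5/(2n+9)$. For $n=2,3$ use the values above.

On $[p,j]$, convexity gives $-U\ge\frac k2(y^2-1)$. Integrating gives the bound on $g$, and $z'\ge-1$ gives the bound on $z$. In particular $-\log g\ge\frac k2t^2(1-t/3)$. The rest of (c) follows from $1-e^{-x}\ge x/(1+x)$ and $(1-t/3)^{-1}\le1+t/2$.

Finally, $g$ increases on $[0,p]$ and $(z^2+g^2)'=-2dg^2/r\le0$. Together with (c), this proves (d). ∎

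## 4. The basic inequality

Under dilations, both sides of the inequality in Theorem 3 scale like volume. So we take $\lambda=1$. Define
$$\langle\varphi,\psi\rangle=\int_\Omega(\varphi\psi-\nabla\varphi\cdot\nabla\psi).$$
Equation (1.2) says that $\langle u,\cdot\rangle=\ell$. Since $\mu_2\ge1$, the form is nonpositive on functions of mean zero, so it is not positive definite on any plane. Consequently
$$\langle\psi,\psi\rangle>0,\quad\langle\varphi,\psi\rangle=0\quad\Longrightarrow\quad\langle\varphi,\varphi\rangle\le0.\tag{4.1}$$

**Sharpness.** On $B_R$ with $R\le p$, the positive function $u=z/g(R)$ solves (1.2). By (4.1), $\langle\varphi,\varphi\rangle\le\ell(\varphi)^2/\ell(u)$ for all $\varphi$. Hence $u$ minimizes (1.1) for $m=\ell(u)$. The ratio $m/|B_R|=nz(R)/(Rg(R))$ takes every value in $[na,\infty)$. This proves the assertion about balls in Theorem 1.

**Standing assumption.** In the rest of Sections 4–6, $u$ is as in Theorem 3, and
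$$m:=\ell(u)\le na|\Omega|.$$
We must show that equality holds and that $\Omega$ is a ball.

The Szegő–Weinberger inequality $\mu_2(\Omega)\le\mu_2(\Omega^*)$ [W] gives $|\Omega|\le|B_p|$. Also $m>0$. Otherwise $u$ would be a Dirichlet eigenfunction with eigenvalue $1$, which the Faber–Krahn inequality excludes because $|\Omega|<|B_j|$.

### Test functions

Let $\gamma=g$ on $[0,p]$ and $\gamma=\gamma(j)$ on $[j,\infty)$. On $[p,j]$ let
$$\gamma=\cosh(\sqrt k\,t)\quad(n\ge3),\qquad\gamma=e^{11t^2/8}\quad(n=2).$$
Place the origin at a minimum point of $x_0\mapsto\int_\Omega\int_0^{|x-x_0|}\gamma(s)\,ds\,dx$. Then $X=\gamma(r)e_r$ has mean zero on $\Omega$. Since $\mu_2\ge1$,
$$\int_\Omega W\ge0,\qquad W:=|DX|^2-|X|^2=\gamma'^2+\Big(\frac d{r^2}-1\Big)\gamma^2.\tag{4.2}$$
For $r>j$ we have $-p^2W=(k+d\theta)\gamma(j)^2$.

For $n\ge3$ and $p<r<j$,
$$-p^2W=k+d\theta\gamma^2,\qquad\theta\gamma^2\ge t\,\frac{(2+t)(1+kt^2)}{(1+t)^2}\ge1.6\,t.\tag{4.3}$$
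Since $k\ge2$, the last step reduces to $0.4-2.2t+2.4t^2+2t^3\ge0$. Inserting $t^3\ge t/3-2/27$ leaves a quadratic with negative discriminant.

For $n=2$ and $p<r<j$,
$$z^2\ge a-2t+3.3t^2,\qquad1-g^i\ge0.867\,i\,t^2\ \ (i=1,2),\qquad-p^2W\ge k+2t-4t^2.\tag{4.4}$$
The first two bounds follow from Lemma 4(c); note that the first polynomial is negative on $[a,T]$. For the third, use
$$\theta=2t-3t^2+t^3\frac{4+3t}{(1+t)^2}\ge2t-3t^2+2.88t^3.$$
This gives
$$-p^2W=\gamma^2\big(k+\theta-\tfrac{121}{16}t^2\big)\ge(1+2.75t^2)(k+2t-10.5625t^2+2.88t^3).$$
The right side exceeds $k+2t-4t^2$ by at least $t^3(8.38-29.05t+7.92t^2)$, which is nonnegative on $[0,T]$.

### A rough bound

Let $\tau=2/3$ for $n\ge3$, and $\tau=0.7$ for $n=2$.

**Lemma 5.** *Both $N_0=\int_\Omega f$ and $N_1=\int_{\Omega\cap B_j}f$ are at least $\tau na|\Omega|$.*

*Proof.* Put $C_0=1+5d/7$. By (4.2) it suffices to prove $f-C_0W\ge\tau na$ for $r<j$, and $-g^2-C_0W\ge\tau na$ for $r>j$.

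For $r<p$,
$$p^2(f-C_0W)=G^2\big[(d+U)^2-C_0(U^2+d)+(C_0-1)p^2(1-w)\big].$$
The bracket increases with $U\in[0,1]$. Replacing $U$ by $w$ gives a concave function of $w$ with positive endpoint values $d(d-1+5k/7)$ and $2nd/7$. Its product with $e^L\le G^2$ is log-concave, so it is smallest at an endpoint. Therefore
$$p^2(f-C_0W)\ge\min\{d(d+\tfrac37),\ \tfrac27e^{0.9}nd\}\ge0.7\,nd\ge\tau na\,p^2.$$

Let $n\ge3$ and $p<r<j$, and put $b=C_0/p^2\in[0.56,1]$. Using (4.3) and then minimizing over $t$,
$$f-C_0W\ge p^2(a-t)_+^2-1+bk+1.6bdt\ge a\big[\tfrac37+\tfrac57\varepsilon+d(1.6b-0.64b^2)\big].$$
Here $1.6b-0.64b^2\ge\frac23+0.028$. Moreover
$$\tfrac57\varepsilon+0.028d\ge\frac{10}{7(d+5)}+0.028(d+5)-0.14\ge0.26>\tfrac23-\tfrac37.$$
So the bracket is at least $\frac23n$. For $r>j$ we have $-p^2W\ge k+1.6da$, and the same computation applies with $t=a$.

Let $n=2$. On $(p,j)$, (4.4) gives $f-C_0W\ge\frac12-t+3t^2\ge\frac5{12}>1.4a$. For $r>j$ we have $-g^2-C_0W\ge-0.8+\frac{12}7(1-j^{-2})>0.6$. ∎

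### Controlling the sign change

Let $\rho=z\,\mathbf 1_{B_j}$. This is a nonnegative Lipschitz function.

**Lemma 6.** *Let $\alpha>0$ and $K=\tau^{-1}\big(1+\alpha+\frac1{4\alpha}\big)$. Then*
$$(1+\alpha)m\ge\ell(\rho)+\alpha\int_{\Omega\cap B_j}f+K\int_{\Omega\setminus B_j}f.$$

*Proof.* Since $-\Delta z=z$, we have $A:=\langle u,z\rangle=-\ell(u\,\partial_\nu z)$. As $u\ge0$ on $\partial\Omega$ and $|\nabla z|\le1$, it follows that $|A|\le m$. Also
$$\langle u,u\rangle=m,\qquad\langle z,z\rangle=N_0>0,\qquad\langle\rho,z\rangle=\langle\rho,\rho\rangle=N_1>0.$$
The functions $\hat u=u-(A/N_0)z$ and $\hat\rho=\rho-(N_1/N_0)z$ are orthogonal to $z$. Put $\delta=m/N_0-1$. By (4.1),
$$0\le-\langle\hat u,\hat u\rangle=\frac{A^2}{N_0}-m\le m\delta,\qquad0\le-\langle\hat\rho,\hat\rho\rangle=\frac{N_1(N_1-N_0)}{N_0}.$$
Thus $\delta\ge0$ and $N_1\ge N_0$. The Cauchy–Schwarz inequality on the orthogonal complement of $z$ gives
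$$\begin{aligned}\ell(\rho)=\frac{AN_1}{N_0}+\langle\hat u,\hat\rho\rangle&\le(1+\delta)N_1+\sqrt{\delta(1+\delta)N_1(N_1-N_0)}\\&\le(1+\delta)N_1+\alpha\delta N_1+\frac{1+\delta}{4\alpha}(N_1-N_0).\end{aligned}$$
Add $\alpha N_1$ and use $(1+\delta)N_0=m$:
$$\ell(\rho)+\alpha N_1\le(1+\alpha)m+(1+\delta)\Big(1+\alpha+\frac1{4\alpha}\Big)(N_1-N_0).$$
Finally, $N_1-N_0=-\int_{\Omega\setminus B_j}f$, and $1+\delta\le1/\tau$ by Lemma 5 and the standing assumption. ∎

## 5. Proof of Theorem 3 for $n\ge3$

Take $\alpha=\frac18$, so that $K=\frac{75}{16}$. Put
$$\omega=\frac98,\qquad\sigma=\frac{1-2\varepsilon}4,\qquad\Gamma=\frac{\omega+(\omega-\sigma)a}k,\qquad C=\Gamma p^2.$$
Then
$$C(1-a)=\omega(1+a)-\sigma a,\qquad\frac{C-\omega}d=\frac{2\omega-\sigma}k\ge\Gamma.$$
Writing $a=d/(d+2+\varepsilon)$, we see that $\Gamma$ increases with $d$ and decreases with $\varepsilon$. Lemma 4(a) and the value of $p$ for $n=3$ give $\sigma/d\le0.042$, and
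$$\Gamma\ge0.688,\ \ 0.742,\ \ 0.78,\ \ 0.809\quad\text{for }n=3,\ n=4,\ n=5,\ n\ge6\text{ respectively}.\tag{5.1}$$

Define $\chi$ on $[0,p]$ by
$$z(p)\chi=\omega(na-f)+CW+z(p)z.$$
Its value at $p$ is $(d+\sigma)/p$, and we extend it by this constant to $r>p$.

**Lemma 7.** *If $E$ has finite perimeter and $|E|\le|B_p|$, then $\int_E\chi\le P(E^*)\le P(E)$.*

*Proof.* By rearrangement and the isoperimetric inequality, it suffices to show that $\chi$ is nonincreasing and that $\int_{B_r}\chi\le P(B_r)$ for $r\le p$.

*Monotonicity.* On $(0,p)$,
$$f'=-4gg'-2dg^2/r,\qquad W'=-4gg'-2d(g'-g/r)^2/r.$$
Use $r\le p$ and $1/G\ge e^{-w/2}\ge1-U/2$ to obtain
$$\begin{aligned}-\frac{r\,z(p)}{d\,g^2}\,\chi'&=\frac{2C(1-U)^2}{r^2}+\frac{4(C-\omega)}dU-2\omega+\frac1G\\&\ge2\Gamma-\frac54-\frac U2+2\Gamma U^2>0.\end{aligned}$$

*The integral bound.* On $B_p$, the functions $f$, $W$, $z$ are the divergences of $zg\,e_r$, $gg'e_r$, $g\,e_r$. So we need
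$$\omega(zg-ar)+z(p)(1-g)\ge Cgg'.$$
After multiplication by $p/(dyG^2)$, this reads
$$\Phi:=\omega(1-G^{-2})+\frac1G\Big(\frac1{yG}-1\Big)\ge\frac{2\omega-\sigma}k\,U.$$
By Lemma 4(b) it suffices to prove
$$\Phi\ge\Big(1+\frac\varepsilon4\Big)\Big(w-\frac\varepsilon kw^2\Big).\tag{5.2}$$
Write $S=-\log(ye^{w/2})=\sum_{i\ge2}w^i/(2i)$.

Suppose first that $w\le0.6$. For $G\ge1$ we have $G^3\partial_G\Phi=2\omega+G-2/y>0$, so we may replace $G$ by $e^{L/2}$. The second term of $\Phi$ is then at least
$$\Big(1-\frac w2\Big)\Big(S+\frac{\varepsilon w^2}8\Big)\ge\frac k8w^2+\Big(\frac1{24}-\frac\varepsilon{16}\Big)w^3+\frac{w^4}{24}.$$
In this range $e^{-L}\le e^{-0.95w}\le1-0.7w$. Hence
$$1-e^{-L}\ge1-e^{-w}-\frac{\varepsilon w^2}4e^{-L}\ge w-\frac k4w^2+\Big(\frac16+0.175\varepsilon\Big)w^3-\frac{w^4}{24}.$$
Using $(1+\varepsilon/4)/k\ge13/28$, the difference between the two sides of (5.2) is at least
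$$w\Big[\frac{1-2\varepsilon}8-(0.3125-0.308\varepsilon)w+(0.226+0.134\varepsilon)w^2\Big].$$
The discriminant of the bracket is
$$(0.3125-0.308\varepsilon)^2-(1-2\varepsilon)(0.113+0.067\varepsilon).$$
It is convex in $\varepsilon$, and negative at $\varepsilon=0$ and $\varepsilon=\frac13$. So (5.2) holds.

Now suppose $0.6\le w<1$. The right side of (5.2) is at most $w$. Since $G\le e^{w/2}$, the second term of $\Phi$ is at least $e^{-w/2}(e^S-1)$. This quantity divided by $w^2$ is increasing, because $(e^S-1)/S$ and $e^{-w/2}S/w^2$ are. The quotient exceeds $0.35$ at $w=0.6$.

The first term of $\Phi$ is at least $\omega(1-e^{-w+w^2/12})$. By concavity and evaluation at $w=0.6$ and $w=1$, this is at least $0.209+0.466w$. Therefore
$$\Phi-w\ge0.209-0.534w+0.35w^2>0.\qquad∎$$

For almost every $s\in(p,j)$, Lemma 7 applied to $\Omega\cap B_s$ gives
$$\mathcal H^{n-1}(\partial\Omega\cap B_s)\ge\int_{\Omega\cap B_s}\chi-\mathcal H^{n-1}(\Omega\cap\partial B_s).\tag{5.3}$$
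Multiply by $g(s)$ and integrate over $(p,j)$:
$$\ell(\min\{\rho,z(p)\})\ge\int_\Omega\chi\min\{\rho,z(p)\}-\int_{\Omega\cap(B_j\setminus B_p)}g.$$
The divergence theorem for the field $(\rho-z(p))_+\,g\,e_r$ gives
$$\ell\big((\rho-z(p))_+\big)\ge\int_{\Omega\cap B_p}(f-z(p)z).$$
Insert both bounds in Lemma 6, and subtract $C\int_\Omega W\ge0$ from the right side. By the definition of $\chi$, the terms in $B_p$ cancel. We obtain
$$\omega(m-na|\Omega|)\ge\int_{\Omega\setminus B_p}D,\tag{5.4}$$
where
$$D=\begin{cases}\dfrac{d+\sigma}pz-g+\dfrac f8-\omega na-CW,&p<r<j,\\[6pt]Kf-\omega na-CW,&r>j.\end{cases}$$

**Lemma 8.** *$D>0$ on both ranges.*

*Proof.* *The range $r<j$, $t\le1$.* The function $x\mapsto(d+\sigma)x/p+x^2/8$ increases for $x\ge-4d/p$, and $z\ge p(a-t)\ge-k/p$. So we may replace $z$ by $p(a-t)$. The constant terms cancel, and Lemma 4(c) and (4.3) give
$$\frac D{d\cdot t}\ge\Gamma\frac{(2+t)(1+kt^2)}{(1+t)^2}-\Big(\frac54+\frac\sigma d\Big)+\frac t{8a}+\frac{5k}{8d}\frac t{(1+t)^2}.$$
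Multiply by $(1+t)^2$ and discard the positive cubic term. The result is at least
$$(2\Gamma-1.292)+\Big(\Gamma+\frac{3k}{4d}-2.459\Big)t+\Big(2k\Gamma+\frac k{4d}-1.042\Big)t^2.$$
Use (5.1), with $k\ge2.33$ for $n=3$ and $k\ge2$ otherwise. This gives the following lower bounds, each with negative discriminant.

| $n$ | lower bound |
|---|---|
| $3$ | $0.084-0.9t+2.45t^2$ |
| $4$ | $0.19-1.22t+2t^2$ |
| $5$ | $0.26-1.31t+2t^2$ |
| $\ge6$ | $0.32-1.65t+2.19t^2$ |

*The range $r<j$, $t\ge1$.* Here $z\ge0$, $g\le1$ and $\theta\gamma^2\ge\frac94$. Hence $D\ge\frac94\Gamma d-(\omega d+\sigma)a>0$.

*The range $r>j$.* With $\theta_j=1-p^2/j^2$,
$$D\ge\Gamma(k+d\theta_j)\gamma(j)^2-Kg(j)^2-\omega na.$$
For $n=3$ this is at least $0.688\cdot3.45\cdot1.73-\frac{75}{16}\cdot0.533-1.56>0$.

For $n\ge4$, Lemma 4 gives
$$\frac{17}{30}\le a=\frac1p\int_p^jg\le1-e^{(1-(1+T)^2)/2}.$$
Thus $T\ge0.63$. It follows that $g(j)^2\le0.507$ and $\gamma(j)^2\ge2$. The middle expression in (4.3) then gives $\theta_j\gamma(j)^2\ge1.77T\ge1.77a$. Hence
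$$D\ge2.96-2.38+1.31da-1.125(d+1)a\ge0.58-0.57a>0.\qquad∎$$

By the standing assumption, (5.4) now forces $m=na|\Omega|$ and $\Omega\subset B_p$. It also forces equality in (5.3) for almost every $s$. So $P(\Omega)=P(\Omega^*)$, and $\Omega$ is a ball. ∎

## 6. Proof of Theorem 3 for $n=2$

In the plane we strengthen (4.2). Use polar coordinates $(r,\phi)$, and let $E_\phi=\{r>0:re^{i\phi}\in\Omega\}$. Define
$$\beta=1\ \text{ on }[0,p],\qquad\beta=1-2t\ \text{ on }[p,j],\qquad\beta=\beta(j)(j/r)^4\ \text{ on }[j,\infty).$$
Then $0\le\gamma\beta\le1$. Put
$$\xi(r)=2a\int_0^r\gamma(s)\beta(s)s\,ds,\qquad F(\phi)=\int_{E_\phi}\xi'\,dr-\xi(p),$$
and let $\bar F$ be the mean of $F$.

**Lemma 9.** *We have $\bar F\le0$ and*
$$\int_\Omega W\ge\frac15\int_0^{2\pi}(F-\bar F)^2\,d\phi.$$

*Proof.* On $B_p$ we have $W\ge-(1-a)g^2\ge-(1-a)\gamma\beta$. Outside $B_p$ we have $W\le-(1-a)\le-(1-a)\gamma\beta$, using (4.4) on $(p,j)$. So $B_p$ maximizes the integral of $W+(1-a)\gamma\beta$ among all sets. Since $\int_{B_p}W=0\le\int_\Omega W$, we get $\int_\Omega\gamma\beta\le\int_{B_p}\gamma\beta$. This says $\bar F\le0$.

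For the second assertion we perturb $X$. First we construct a radial Lipschitz function $\psi$ with
$$\psi\gamma-\psi'\gamma'=\gamma\beta.$$
Take $\psi=\beta$ outside $(p,j)$. On $(p,j)$ the equation is $\psi-qt\psi_t=1-2t$, where $q=11a/4\approx0.811$. It is solved by
$$\psi|_{t=0}=1,\qquad\psi_t=-\frac2{1-q}\Big(1-(t/T)^{(1-q)/q}\Big).$$
As $\psi_t$ vanishes at $t=T$, the function $\psi$ is continuous at $j$. Moreover $|\psi_t|\le(2/q)\log(T/t)$, so
$$2\int_0^\infty\psi'^2r\,dr\le\frac{16T(1+T)}{q^2}+4\beta(j)^2<11<\frac54p^4.\tag{6.1}$$

Next let $b=r^2\beta$. Direct integration gives
$$\begin{aligned}\frac1{p^4}\int_0^\infty\Big(\frac{rb'^2}4+\frac{5b^2}{4r}\Big)dr={}&\frac9{16}\big(1+(1-3T^2-2T^3)^2\big)\\&+\int_0^T(1+t)^3\Big(9t^2+\frac54(1-2t)^2\Big)dt\\<{}&0.809+0.435<\frac54.\end{aligned}\tag{6.2}$$

Any trigonometric polynomial of mean zero can be written as $Y=v\cdot e_r+Z'$. Here $v\in\mathbb R^2$, and $Z(\phi)$ contains only frequencies $\ge2$. Set
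$$\eta=-\psi v+bZe_\phi.$$
Since $DX=\gamma'e_r\otimes e_r+(\gamma/r)e_\phi\otimes e_\phi$, we have pointwise
$$DX:D\eta-X\cdot\eta=\gamma\beta Y.$$

In $\int_{\mathbb R^2}|D\eta|^2$ the cross term vanishes, because $Z$ is orthogonal to $v\cdot e_\phi$. Also
$$|D(bZe_\phi)|^2=b'^2Z^2+\frac{b^2}{r^2}(Z^2+Z'^2),\qquad\int Z^2\le\frac14\int Z'^2.$$
Thus (6.1) and (6.2) give $\int_{\mathbb R^2}|D\eta|^2\le\frac54p^4\int Y^2\,d\phi$.

Let $\bar\eta$ be the mean of $\eta$ on $\Omega$. Apply $\mu_2\ge1$ to the mean-zero field $X-\eta+\bar\eta$:
$$\int_\Omega W\ge2\int_\Omega\gamma\beta Y-\int_\Omega|D\eta|^2\ge p^2\int FY\,d\phi-\frac54p^4\int Y^2\,d\phi.$$
Finally let $Y\to2(F-\bar F)/(5p^2)$ in $L^2$. ∎

In this section we take $\alpha=1$, so that $K=\frac{45}{14}$, and
$$C=3.55,\qquad\kappa=C/5=0.71,\qquad\sigma=2-(C-2)k/2\approx0.14778.$$
Define
$$\Psi(s)=\begin{cases}\kappa s^2+\sigma s,&s\ge-\sigma/\kappa,\\0,&s\le-\sigma/\kappa,\end{cases}\qquad D=\begin{cases}f-4a-CW,&r<j,\\Kf-4a-CW,&r>j.\end{cases}$$
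The function $\kappa s^2-\Psi(s)$ is convex, and it is at least $\kappa s^2$ for $s\le0$. Since $\bar F\le0$, Jensen's inequality gives
$$\kappa\int(F-\bar F)^2\,d\phi\ge\int\Psi(F)\,d\phi.\tag{6.3}$$

Apply the area formula to the map $x\mapsto x/|x|$ on $\partial\Omega$. It shows that $\partial E_\phi$ is locally finite in $(0,\infty)$ for almost every $\phi$, and that
$$\ell(\rho)\ge\int\sum_{r\in\partial E_\phi}r\rho(r)\,d\phi.$$
Together with Lemmas 6 and 9 and (6.3), this gives
$$2(m-2a|\Omega|)\ge\int_0^{2\pi}\mathcal J(E_\phi)\,d\phi,\tag{6.4}$$
where
$$\mathcal J(E)=\sum_{r\in\partial E}r\rho(r)+\int_ErD\,dr+\Psi\Big(\int_E\xi'\,dr-\xi(p)\Big).$$

It remains to solve this one-dimensional problem. For $r\le j$ put $H(r)=rz(r)+\int_0^rsD(s)\,ds$.

**Lemma 10.**

(a) *$rD>\sigma\xi'$ on $(p,j)\cup(j,\infty)$.*

(b) *$0\le H<2rz-2\xi$ on $(0,p]$.*

(c) *$\mathcal J((0,r))=H(r)+\Psi(\xi(r)-\xi(p))$ vanishes at $r=p$, and is positive for all other $r\in(0,j]$.*

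*Proof.* (a) We have $\sigma\xi'/r=2a\sigma\gamma\beta$. This is less than $0.09$ on $(p,j)$, and less than $0.04$ for $r>j$. On $(p,j)$ we have $D\ge-1-4a+C(1-a)>0.3$. For $r>j$,
$$D\ge C(1-j^{-2})\gamma(j)^2-Kg(j)^2-4a>3.79-2.56-1.18=0.05.$$

(b) On $(0,p]$,
$$H=rz(1+g)-2y^2-Crgg'.$$
The upper bound follows from $\xi<y^2$. For the lower bound, write
$$H/g^2=2(1-G^{-2})+(1+U)(1/g-1)-1.55\,U.$$
Lemma 4(b) gives
$$1-G^{-2}\ge w-\frac k4w^2+\frac{w^3}6-\frac{w^4}{24},\qquad\frac1g-1\ge\frac{w^2}4+\frac{w^3}6.$$
Using also both bounds on $U$, we obtain
$$H\ge g^2w\,(\sigma-0.643w+0.75w^2).\tag{6.5}$$
The quadratic has negative discriminant. So $H>0$ on $(0,p)$, while $H(p)=0$.

(c) Let $r<p$ and $v=\xi(p)-\xi(r)$. Since $g\ge g^2\ge(1-w)e^L\ge1-w^2$, we have $w-w^3/3\le v\le w$. If $w\ge0.22$, then $v>\sigma/\kappa$, so $\Psi(-v)=0$ and (6.5) suffices. If $w<0.22$, then
$$\Psi(-v)\ge-\sigma w+0.68w^2,\qquad H\ge(1-w^2)w(\sigma-0.643w)\ge\sigma w-0.676w^2$$
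whenever $v\le\sigma/\kappa$, and the sum is positive. If $v>\sigma/\kappa$, then (6.5) again suffices.

Now let $p<r<j$ and $s=\xi(r)-\xi(p)$. Then
$$\frac1r\,\partial_r\mathcal J((0,r))=\Big(\frac zr-g+D\Big)+2a(2\kappa s+\sigma)\gamma\beta.$$
By (4.4) and $z/r\ge(a-t)/(1+t)\ge a-(1+a)t+0.988t^2$,
$$\frac zr-g+D\ge-2a\sigma-1.201t+2.69t^2.$$
Also $\gamma\beta\ge1-2t+0.53t^2$ and $s\ge2t-t^2-\frac43t^3\ge2t-1.41t^2$. Hence
$$2a(2\kappa s+\sigma)\gamma\beta\ge2a\sigma+1.501t-4.49t^2+3t^3.$$
The sum is at least $t(0.3-1.8t+3t^2)>0$. ∎

**Lemma 11.** *Let $E\subset(0,\infty)$ be bounded and open, with boundary locally finite in $(0,\infty)$. Then $\mathcal J(E)\ge0$. Equality implies that $E$ is empty or equal to $(0,p)$, up to a null set.*

*Proof.* Let $E'$ be the union of those components of $E\cap(0,j)$ that meet $(0,p)$. Since $\Psi'\ge-\sigma$ and $\rho(j)=0$,
$$\mathcal J(E)-\mathcal J(E')\ge\int_{E\setminus E'}(rD-\sigma\xi')\,dr.$$
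By Lemma 10(a), this is positive unless $E\setminus E'$ is null. If $E'$ is empty, then $\mathcal J(E')=0$, because $\xi(p)\ge\frac23>\sigma/\kappa$.

Otherwise let $R=\sup E'$. The set $(0,R)\setminus E'$ consists of countably many gaps, with endpoints $0\le r_i\le s_i<p$ and $s_i>0$. We have $\xi(j)-\xi(p)<1$, and $\Psi'\le2$ on $(-\infty,1]$. Filling the gaps therefore gives
$$\begin{aligned}\mathcal J(E')-\mathcal J((0,R))&\ge\sum_i\Big[r_iz(r_i)+s_iz(s_i)-\int_{r_i}^{s_i}(rD+2\xi')\,dr\Big]\\&=\sum_i\big[(2rz-H-2\xi)(s_i)+(H+2\xi)(r_i)\big].\end{aligned}$$
Every summand is positive by Lemma 10(b). Lemma 10(c) completes the proof. ∎

By the standing assumption, (6.4) now forces $m=2a|\Omega|$ and equality in every step. Almost every $E_\phi$ is empty or $(0,p)$, so $\Psi(F)=0$. Equality in (6.3) then makes $F$ constant. Hence $\Omega=B_p$. This completes the proofs of Theorems 3 and 1. ∎

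## 7. Proof of Theorem 2

Let $m\in\mathcal E$. Choose a minimizer $u\ge0$ that is positive almost everywhere on $\partial\Omega$, normalized by $\ell(u)=m$. By dominated convergence, $s\mapsto\ell(|u+s\varphi|)$ is differentiable at $0$. So $u$ solves (1.2) with $\lambda=\lambda_m$.

Sets of $\sigma$-finite $\mathcal H^{n-2}$ measure have capacity zero [AH, §5.1]. Theorem 1 therefore shows that
$$\mathcal Z(u)\text{ is not $\sigma$-finite for }\mathcal H^{n-2}.\tag{7.1}$$

**Part 1.** A solution of (1.2) is analytic up to the analytic part of the boundary [MN]. There $\mathcal Z(u)$ is locally the zero set of a nonzero analytic function of $n-1$ variables. Such a set is $\sigma$-finite for $\mathcal H^{n-2}$, which contradicts (7.1).

**Part 2.** Let $\mathcal A=C(\partial\Omega)\cap H^1(\partial\Omega)$. We use the following regularity fact for Lipschitz domains. If $v\in H^1(\Omega)$ has constant Neumann data and $v-\Delta v\in L^q$ for some $q>n$, then $v$ is continuous on $\overline\Omega$ [N], and its trace lies in $H^1(\partial\Omega)$ [M, Theorem 4.24].

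Let $\mathcal R=(1-\Delta)^{-1}$ be the Neumann resolvent. By this fact and the usual $L^q$ bootstrap, a finite power of $\mathcal R$, followed by the trace, is bounded from $L^2(\Omega)$ to $\mathcal A$.

For complex $\lambda$ outside the Neumann spectrum, let $u_\lambda$ solve (1.2). Iterating the identity
$$u_\lambda=u_{-1}+(1+\lambda)\mathcal Ru_\lambda$$
shows that $\lambda\mapsto u_\lambda|_{\partial\Omega}$ is holomorphic with values in $\mathcal A$. It also shows that the convergence $\lambda u_\lambda\to P(\Omega)/|\Omega|$ as $\lambda\to0$, which holds in $L^2$, holds in $\mathcal A$. So for each $x\in\partial\Omega$, every zero of $\lambda\mapsto u_\lambda(x)$ has finite order.

Thus at each real zero $(\lambda,x)$, some derivative $V=\partial_\lambda^iu_\lambda$ satisfies $V=0$ and $\partial_\lambda V\ne0$. Near such a point, $\{V=0\}$ is the graph $\lambda=h(x)$ of a continuous function, and
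$$|h(x)-h(x')|\le\mathrm{const}\cdot\sup_\lambda|V(\lambda,x)-V(\lambda,x')|.$$
Cauchy's formula bounds the supremum by an integral over a circle in the $\lambda$-plane. Hence, in a Lipschitz chart, the difference quotients of $h$ are bounded in $L^2$, and $h\in H^1$.

Countably many such graphs cover all real zeros. By the coarea formula for continuous scalar Sobolev functions [MSZ], almost every level set of each $h$ has finite $\mathcal H^{n-2}$ measure. So $\mathcal Z(u_\lambda)$ is $\sigma$-finite for almost every $\lambda$. By (7.1), the set $\{\lambda_m:m\in\mathcal E\}$ is null.

Off the Neumann spectrum, $m=\ell(u_{\lambda_m})$, and the analytic map $\lambda\mapsto\ell(u_\lambda)$ sends null sets to null sets. Each Neumann eigenvalue contributes at most one value of $m$, because any two solutions of (1.2) have the same boundary integral by Green's identity. Hence $\mathcal E$ is null.

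**Part 3.** Suppose $m_i\in\mathcal E$ and $m_i\to0$. The numbers $\lambda_{m_i}$ are bounded by the first Dirichlet eigenvalue. Normalize the corresponding minimizers in $L^2$. A subsequence converges weakly in $H^1$ to a nonzero function $0\le\varphi\in H_0^1(\Omega)$. It satisfies, in the weak sense,
$$-\Delta\varphi=\lambda\varphi,\qquad\partial_\nu\varphi=-c,\qquad c=\frac\lambda{P(\Omega)}\int_\Omega\varphi>0.$$
The function $\varphi(x)e^{\sqrt\lambda s}$ is harmonic in $\Omega\times\mathbb R$. It vanishes on the boundary and has weak inward normal derivative $ce^{\sqrt\lambda s}$.

By [DR, Theorem 1.1], a Lipschitz boundary is smooth wherever a nonnegative harmonic function vanishes on it with a smooth positive weak inward normal derivative. So $\partial\Omega$ is smooth. Serrin's theorem for positive solutions of $\Delta\varphi+\lambda\varphi=0$ with zero Dirichlet data and constant Neumann data [S] then shows that $\Omega$ is a ball. This contradicts Part 1. ∎
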